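\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\OPT}{\mathrm{OPT}}

\title{Welfare-optimal strategy-proof voting\\ with cardinal utilities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We maximize expected utilitarian welfare when voters have private cardinal utilities, there are no transfers, and truthful reporting must be a dominant strategy. For independent priors that are symmetric about the origin, nothing is gained by linking decisions: with any number of voters and binary issues, a separate weighted majority vote on each issue is optimal. With $m$ alternatives, a common symmetric prior, and sufficiently many voters, a majority vote between two alternatives fixed in advance is exactly optimal. For a broad class of asymmetric mean-zero priors, we determine the optimal welfare asymptotically for every convex outcome set. With $m$ alternatives it is attained by a single quota vote between two lotteries. The comparison class consists of all strategy-proof rules, including randomized rules that use preference intensities and violate unanimity.
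\end{abstract}

\section{Introduction}

Suppose that an assembly must decide several issues, or choose one of several alternatives. Each member privately knows how much she values each outcome, and money cannot change hands. A designer knows the distribution of these values and wants to maximize their expected sum, using a rule under which no member ever gains by lying. Should the designer hold ordinary yes/no votes, or can she do better by asking members how strongly they feel?

For two alternatives the answer is well understood. A strategy-proof rule can use only the direction of each preference, and the best rule is a weighted or qualified majority vote (Rae, 1969; Schmitz and Tr\"oger, 2012; Azrieli and Kim, 2014). With more outcomes, intensities can be elicited, because a voter can give up influence in one place to gain it in another. Under Bayesian incentive constraints this is valuable. Storable votes can improve on majority voting (Casella, 2005), cardinal rules can improve on all ordinal rules (Kim, 2017), and linking many independent decisions approaches the first best (Jackson and Sonnenschein, 2007).

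It is natural to ask how much of this gain survives under dominant strategies. The classical theorems do not say. Gibbard's (1977) theorem concerns rules that use only rankings, and Hylland's (1980) theorem concerns rules that respect unanimity. A welfare-maximizing designer has no reason to accept either restriction, and many strategy-proof rules satisfy neither (Barber\`a, Bogomolnaia, and van der Stel, 1998).

We optimize over the whole class. Types are independent across voters and have densities with mean zero, so no outcome is favored ex ante. A prior is \emph{symmetric} if a utility vector and its negative are equally likely. Centered normal and uniform priors are examples, and a voter's utilities may be correlated across issues or alternatives.

Our first result shows that, under symmetric priors, linking decisions has no value. The optimal welfare from several issues is the sum of the optimal welfares from each issue alone. For binary issues, a weighted majority vote on each issue is therefore optimal, for every number of voters and issues. With i.i.d.\ normal values and a large electorate, the best strategy-proof rule obtains a fraction $\sqrt{2/\pi}$ of first-best welfare, however many issues are on the agenda.

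Our second result concerns $m$ alternatives and a common symmetric prior. Once the number of voters exceeds a threshold that depends only on $m$, it is exactly optimal to discard all but two alternatives before anyone reports, and to hold a majority vote between them. The pair retained is the one with the largest expected absolute utility difference.

Our third result replaces symmetry by a mild overlap condition and allows any compact convex set of outcomes. With $n$ voters, optimal welfare is $(\Gamma^*+o(1))\sqrt n$, where $\Gamma^*$ is the value of an explicit geometric problem. It is attained asymptotically by a collection of yes/no votes. With $m$ alternatives one vote suffices, but it may be a vote between two lotteries. For sufficiently skewed priors, such a vote beats every ordinal strategy-proof rule.

The work lies in the upper bounds, since a rule need not be smooth and is not assumed to be a mixture of votes. We measure a voter's influence by the width of the menu of outcomes she can bring about. Commuting the derivatives in different voters' envelope conditions gives two linear identities. The first lets us replace symmetrically distributed opponents by opponents who all lie on one axis. The second lets us split a menu into line segments, with an error that can be charged to the voter's influence at other vote tallies.

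\paragraph{Related literature.}
The closest work is on optimal voting rules. Beyond the two-alternative results above, Gershkov, Moldovanu, and Shi (2017) find the optimal deterministic strategy-proof rule on a one-dimensional single-crossing domain. The same authors (2019) optimize the choice of axes for issue-by-issue voting in a spatial model. Armstrong and Mattei (2026) optimize within the class of randomized scoring rules. We allow all linear preferences and all randomized rules.

A second literature studies the structure of strategy-proof lotteries. Gibbard (1977) shows that ordinal rules are mixtures of rules that listen to one voter and rules that choose between two alternatives. Hylland (1980) and Dutta, Peters, and Sen (2007) derive random dictatorship for cardinal rules under unanimity. Barber\`a et al.\ (1998) study votes between two lotteries, which are our candidates, and show that twice continuously differentiable rules are mixtures of one-voter rules. Our identities continue their differential approach without assuming smoothness. Filos-Ratsikas and Miltersen (2014) initiate the worst-case welfare analysis of cardinal rules and show that these can outperform ordinal rules.

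On linked decisions, Hortala-Vallve (2010) shows that strategy-proofness and unanimity preclude sensitivity to intensities on an unrestricted domain. This leaves open whether sacrificing unanimity can raise welfare. Our first theorem shows that under symmetric priors it cannot.

Section~\ref{sec:model} gives the model and the theorems. Section~\ref{sec:bound} develops the bounds on influence, and Section~\ref{sec:proofs} uses them to prove the theorems. Section~\ref{sec:remarks} discusses the assumptions. The appendices prove the two identities and an approximation lemma.

\section{Model and main results}\label{sec:model}

\subsection{Rules}

Let $V\neq\{0\}$ be a linear subspace of $\R^m$. The outcome set is a compact convex set $K\subset V$ with $0$ in its interior relative to $V$. Voter $i\in\{1,\dots,n\}$ has a type $x_i\in V$ and obtains utility $x_i\cdot k$ from outcome $k$. A lottery over outcomes is identified with its mean, so randomization is included. Two cases are of particular interest.
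\begin{itemize}
\item \emph{Binary issues.} Here $V=\R^m$ and $K=[-\frac12,\frac12]^m$. Issue $j$ passes with probability $k_j+\frac12$.
\item \emph{$m$ alternatives.} Here $V=\{k:\sum_jk_j=0\}$ and $K=\{k\in V:k_j\ge-1/m\text{ for all }j\}$. Alternative $j$ is chosen with probability $k_j+1/m$. A constant is subtracted from each voter's utilities so that they sum to zero.
\end{itemize}

\begin{definition}[Strategy-proof rule]
A rule is a Borel map $q:V^n\to K$. It is strategy-proof if
\[
x_i\cdot q(x_i,x_{-i})\ge x_i\cdot q(x_i',x_{-i})
\qquad\text{for all }i,\ x_i,\ x_i',\ x_{-i}.
\]
\end{definition}

Types are independent. Each has a density $f_i$ on $V$, a finite first moment, and mean zero. The prior $f_i$ is symmetric if $f_i(x)=f_i(-x)$. Welfare is
\[
W(q)=\E\sum_{i=1}^n x_i\cdot q(x_1,\dots,x_n),
\]
and $\OPT_n(K)$ is its supremum over strategy-proof rules. Constant rules have welfare zero.

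It makes no difference if types are confined to a Borel set containing a neighborhood of the origin, such as a cube. A strategy-proof rule on that set extends to $V^n$ by rescaling nonzero reports to a small sphere. This alters it only on a null set, because almost every type has a unique favorite point in a given menu.

\subsection{The candidate rules}

For $\xi\in V\setminus\{0\}$, a \emph{vote along $\xi$} asks each voter whether $\xi\cdot x_i>0$, and adds $\xi$ to the outcome if the total weight of the supporters exceeds a quota. Several votes can be held at once, starting from a point $c$, provided that
\begin{equation}\label{eq:zono}
c+[0,\xi_1]+\dots+[0,\xi_r]\subset K.
\end{equation}
Here $[0,\xi]$ is a line segment, and a sum of segments is called a zonotope. The resulting rule is strategy-proof, since a sincere answer is optimal in each vote separately.

When voters have a common prior, let $x$ be a draw from it and put
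\[
p(\xi)=\Pr(\xi\cdot x>0),\qquad
\Gamma(\xi)=\frac{\E(\xi\cdot x)^+}{\sqrt{2\pi\,p(\xi)(1-p(\xi))}}.
\]
On the unit sphere, $p$ is continuous with values in $(0,1)$. Hence $\Gamma$ is continuous and positively homogeneous of degree one. With equal weights and quota $np(\xi)$, a vote along $\xi$ has welfare
\begin{equation}\label{eq:vote}
n\,\E(\xi\cdot x)^+\,\Pr\bigl(\mathrm{Bin}(n-1,p(\xi))=\lfloor np(\xi)\rfloor\bigr)
=(\Gamma(\xi)+o(1))\sqrt n,
\end{equation}
by the mean-zero assumption and Stirling's formula.

\subsection{Main results}

Throughout, $\eps_1,\dots,\eps_n$ are independent uniform signs.

\begin{theorem}[Several issues]\label{thm:issues}
Let $K=K_1\times\dots\times K_r\subset V_1\times\dots\times V_r$, and let every prior be symmetric. For every $n$,
\[
\OPT_n(K)=\sum_{j=1}^r\OPT_n(K_j),
\]
where issue $j$ is evaluated under the marginal priors. For binary issues, it is optimal to pass issue $j$ if and only if $\sum_i\lambda_{ij}\operatorname{sgn}(x_{ij})>0$, where $\lambda_{ij}=\E|x_{ij}|$. The optimal welfare is
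\[
\frac12\sum_j\E\Bigl|\sum_i\lambda_{ij}\eps_i\Bigr|.
\]
\end{theorem}

For $m\ge3$, let $n_0(m)=3200\,m^2r^64^r$, where $r=2^{m-1}-1$.

\begin{theorem}[Several alternatives]\label{thm:alt}
Suppose there are $m\ge3$ alternatives and the voters have a common symmetric prior. Let $\Delta=\max_{j,j'}\E|x_{1j}-x_{1j'}|$. If $n\ge n_0(m)$, or if $m=3$ and $n\ge3$, then a majority vote between a pair attaining $\Delta$ is optimal among all strategy-proof rules. The optimal welfare is
\[
\frac\Delta2\,\E|\eps_1+\dots+\eps_n|.
\]
\end{theorem}

The threshold is very large, and we have not tried to optimize it. Section~\ref{sec:remarks} shows that some threshold is necessary.

\begin{theorem}[Asymmetric priors]\label{thm:general}
Let $K$ be any outcome set. Suppose the voters have a common mean-zero prior $f$ such that $f(x)f(-x)>0$ on a set of positive measure. Then
\[
\lim_{n\to\infty}\frac{\OPT_n(K)}{\sqrt n}
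=\Gamma^*:=\sup\Bigl\{\sum_{l=1}^r\Gamma(\xi_l):\ r\ge1\text{ and \eqref{eq:zono} holds for some }c\Bigr\}.
\]
For $m$ alternatives, $\Gamma^*=\max\{\Gamma(\xi):\xi\in V,\ |\xi|_1=2\}$. A single quota vote between the lotteries $\xi^+$ and $\xi^-$, for a maximizing $\xi$, is then asymptotically optimal.
\end{theorem}

The condition on $f$ holds whenever $f$ is positive near the origin. In particular, the theorem covers utilities that are i.i.d.\ across alternatives with any density of finite mean.

\section{Welfare upper bound}\label{sec:bound}

\subsection{Menus and widths}

Fix a strategy-proof rule, a voter, and the reports $Z$ of the other voters. Write $q(x,Z)$ for the outcome when she reports $x$. Her \emph{menu} is $\{q(x,Z):x\in V\}$. Put
\[
D(x;Z)=q(x,Z)-q(-x,Z),\qquad \omega(x;Z)=x\cdot D(x;Z).
\]
By strategy-proofness, $\omega(x;Z)$ is the maximum minus the minimum of $x\cdot k$ over the menu. We call it the \emph{width} in direction $x$. It is a seminorm in $x$, and $|x\cdot D(y;Z)|\le\omega(x;Z)$ for every $y$.

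Let $e_j$ be the orthogonal projection of the $j$th coordinate vector on $V$. We may discard coordinates with $e_j=0$. The \emph{size} of the menu is
\[
s(Z)=\sum_j\omega(e_j;Z).
\]
Any two points of the menu are within $\ell^1$ distance $s(Z)$.

\subsection{Overview of the proof}

Under symmetric priors, a voter's expected utility is half the expected width of her menu in the direction of her type. We show that this width, averaged over the sign of another voter's report, does not depend on that report at all. We may thus pretend that all opponents care about a single issue. This gives Theorem~\ref{thm:issues}.

For the other theorems we place opponents at two opposite types $y$ and $-y$. As they switch one by one from $-y$ to $y$, the sizes of the successive menus have a bounded sum. The designer therefore has a fixed budget of influence to spread over the possible tallies.

It remains to restrict the shape of the menu at the likely tallies. Under a vote along $\xi$ with $y\cdot\xi>0$, moving a group from $-y$ to $-v$ preserves the tally when $v\cdot\xi>0$ and raises it when $v\cdot\xi<0$. By moving several groups, we can leave a voter pivotal only on votes whose directions lie in a chosen cone. We show that this operation splits the menu of an arbitrary rule into approximate segments. The error is of order $1/n$, whereas the probability of a likely tally is of order $1/\sqrt n$.

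\subsection{Incentive identities used in the proof}

Call a strategy-proof rule \emph{regular} if it is continuous on $(V\setminus\{0\})^n$.

\begin{lemma}[Approximation]\label{lem:approx}
Every strategy-proof rule is a limit in $L^1_{\rm loc}$ of regular rules with values in $K$.
\end{lemma}

The proof is in Appendix~\ref{app:approx}. Since priors have densities and finite first moments, welfare converges along the approximation. It therefore suffices to bound the welfare of regular rules. Under a common prior we may also average over permutations of the voters and assume that the rule is anonymous. From now on rules are regular and reports are nonzero.

A \emph{group} is a set of voters who submit a common report. A group can be treated as one voter of a regular rule: switching its members to the report $x$ one at a time never lowers $x\cdot q$.

\begin{lemma}[Two identities]\label{lem:id}
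A regular rule is unchanged when a report is multiplied by a positive number. Moreover:
\begin{enumerate}[label=(\alph*)]
\item If a given group reports $x$ and the remaining voters report $Z$, then
\[
q(x,Z)+q(-x,Z)=A(x)+B(Z)
\]
for some $V$-valued functions $A$ and $B$.
\item Suppose $c_0y=\sum_{l=1}^rc_la_l$, where all coefficients are nonnegative and $c_1,\dots,c_r$ are not all zero. Fix $r$ disjoint groups and all other reports. Let $q_T$ be the outcome when group $l$ reports $y$ for $l\in T$ and $a_l$ for $l\notin T$. Then
\[
\sum_{T\subset\{1,\dots,r\}}(-1)^{|T|}q_T=0.
\]
\end{enumerate}
\end{lemma}

The proof is in Appendix~\ref{app:id}. Applying part (a) to a group of opponents who report $z$, with the other opponents fixed at $Z'$, shows that
\begin{equation}\label{eq:flip}
D(x;z,Z')+D(x;-z,Z')\quad\text{does not depend on }z.
\end{equation}
The same then holds for $\omega$. Applying part (b) to two groups with $a_1=a$ and $a_2=-a$ gives, for all nonzero $a$ and $b$,
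\begin{equation}\label{eq:rect}
q(a,-a,\cdot)-q(b,-a,\cdot)=q(a,b,\cdot)-q(b,b,\cdot).
\end{equation}

\subsection{The influence budget}

For the rest of this section, let $q$ be anonymous and fix a unit vector $y$. Write $Z+k$ for the profile obtained from $Z$ by changing $k$ reports from $-y$ to $y$. Negative $k$ denotes the reverse change.

\begin{lemma}[Budget]\label{lem:budget}
If $Z$ contains at least $J$ reports $-y$, then for every $x\ne0$,
\[
q(-y,Z)+\sum_{k=0}^{J}\bigl[q(x,Z+k)-q(-y,Z+k)\bigr]\in K.
\]
Consequently, $\sum_{k=0}^Js(Z+k)\le C_K$, where $C_K$ depends only on $K$.
\end{lemma}

\begin{proof}
Start at $(-y,Z)$ and switch $J+1$ voters from $-y$ to $x$, one at a time. When $k$ have switched, the next one faces $Z$ with $k$ reports $-y$ replaced by $x$. By \eqref{eq:rect} with $a=-y$ and $b=x$, her switch has the same effect as if those $k$ reports were $y$. The displayed vector is thus the final outcome. For the second claim, subtract the $j$th coordinates obtained with $x=e_j$ and $x=-e_j$, and sum over $j$.
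\end{proof}

\subsection{Splitting a menu}

Fix nonzero vectors $v_1,\dots,v_r$, an integer $L\ge1$, and a profile $Z$ with at least $rL$ reports $-y$. Among these voters choose $r$ disjoint groups of size $L$. For $\sigma\in\{-1,1\}^r$ and $T\subset\{1,\dots,r\}$, obtain $Z_\sigma^T$ from $Z$ by letting group $l$ report $y$ if $l\in T$ and $-\sigma_lv_l$ otherwise. Put
\[
Z_\sigma=Z_\sigma^\emptyset,\qquad
\zeta_\sigma=D(y;Z_\sigma),\qquad
R(x)=2^r\sum_{a=1}^r\omega(x;Z+aL).
\]

\begin{lemma}[Splitting]\label{lem:split}\leavevmode
\begin{enumerate}[label=(\roman*)]
\item For every $x$ and every nonempty $T$,
\[
0\le\sum_\sigma\omega(x;Z_\sigma)-\omega(x;Z)\le R(x),
\qquad
\sum_\sigma\omega(x;Z_\sigma^T)\le R(x).
\]
\item For every $\sigma$ and $l$,
\[
0\le\omega(v_l;Z_\sigma)-\sigma_lv_l\cdot\zeta_\sigma\le2\,\omega(v_l;Z_\sigma^{\{l\}}).
\]
\item Let $x\ne0$ be a nonnegative combination of $y,\sigma_1v_1,\dots,\sigma_rv_r$. Then $\sum_T(-1)^{|T|}D(y;Z_\sigma^T)$ is unchanged if an opponent outside the groups switches from $x$ to $y$, or from $-x$ to $-y$.
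\end{enumerate}
\end{lemma}

\begin{proof}
In the sum over $\sigma$, \eqref{eq:flip} lets us replace the reports $\pm v_l$ of each group $l\notin T$ by $\pm y$. With $t=|T|$, this gives
\[
\sum_\sigma\omega(x;Z_\sigma^T)=2^t\sum_{a=0}^{r-t}\binom{r-t}{a}\,\omega\bigl(x;Z+(t+a)L\bigr).
\]
Widths are nonnegative, so (i) follows.

For (ii), put $w=\sigma_lv_l$. Apply \eqref{eq:rect} to the voter and group $l$, first with $(a,b)=(w,y)$ and then with $(a,b)=(-y,-w)$. Adding the two identities gives
\[
D(w;Z_\sigma)-D(y;Z_\sigma)=D(w;Z_\sigma^{\{l\}})-D(y;Z_\sigma^{\{l\}}).
\]
Take the inner product with $w$ and use $|w\cdot D(y;\cdot)|\le\omega(w;\cdot)$.

For (iii), write the hypothesis as $c_0y=x+\sum_lc_l(-\sigma_lv_l)$. Lemma~\ref{lem:id}(b), applied to the $r$ groups and the switching opponent, gives the first claim. By \eqref{eq:flip}, the values at $x$ and $-x$ have the same sum as those at $y$ and $-y$. This gives the second.
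\end{proof}

\section{Proof of optimality}\label{sec:proofs}

\subsection{Optimality with several issues}

Running strategy-proof rules separately on each issue is strategy-proof, so $\OPT_n(K)\ge\sum_j\OPT_n(K_j)$.

Conversely, let $q$ be regular. Write $\omega_i$ for voter $i$'s width and $x_i^j$ for the projection of $x_i$ on $V_j$, which is almost surely nonzero. Symmetry and the triangle inequality give
\[
W(q)=\frac12\sum_i\E\,\omega_i(x_i;x_{-i})
\le\frac12\sum_j\sum_i\E\,\omega_i(x_i^j;x_{-i}).
\]
Each opponent's report $x_k$ has the same law as $-x_k$. By \eqref{eq:flip}, we may replace it by $x_k^j$ in the $j$th term, one opponent at a time. That term becomes
\[
\frac12\sum_i\E\,\omega_i(x_i^j;x_{-i}^j)=W(q^j),
\]
where $q^j$ is the $K_j$-component of $q$ restricted to reports in $V_j$. The rule $q^j$ is strategy-proof, so $W(q^j)\le\OPT_n(K_j)$.

For a binary issue, $q^j$ depends only on the signs $\eps_i$ of the reports, by Lemma~\ref{lem:id}. Hence
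\[
W(q^j)=\E\Bigl[q^j(\eps)\sum_i\lambda_{ij}\eps_i\Bigr]\le\frac12\E\Bigl|\sum_i\lambda_{ij}\eps_i\Bigr|.
\]
Weighted majority attains this bound, which proves Theorem~\ref{thm:issues}.

\subsection{Optimality with several alternatives}

Let $q$ be regular and anonymous. For $0\le k\le n-1$, let $Z_k$ consist of $k$ reports $y$ and $n-1-k$ reports $-y$. Write
\[
s_k=s(Z_k),\qquad b_k=\binom{n-1}{k}2^{1-n},\qquad b^*=\max_kb_k.
\]
We use the standard facts $nb^*=\E|\eps_1+\dots+\eps_n|$ and $b^*\ge1/\sqrt{2n}$. By symmetry and \eqref{eq:flip},
\[
W(q)=\frac n2\sum_kb_k\,\E\,\omega(x;Z_k).
\]
The candidate has welfare $\frac n2b^*\Delta$, so we must show that
\begin{equation}\label{eq:goal}
\sum_kb_k\,\E\,\omega(x;Z_k)\le b^*\Delta.
\end{equation}

\paragraph{The budget.}
Let $\mu_k=-\sum_jq_j(-e_j,Z_k)$. This is the probability left over after each alternative receives its minimum over the menu. We claim that there is a constant $\kappa$ such that
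\begin{equation}\label{eq:mu}
\sum_k\mu_k\le1,\qquad 0\le s_k\le m\mu_k,\qquad s_k=2\mu_k+\kappa.
\end{equation}
For the first claim, apply Lemma~\ref{lem:budget} with $Z=Z_0$, $J=n-1$ and $x=-e_j$. The $j$th coordinate of the resulting vector is at least $-1/m$. Sum over $j$, recalling that the coordinates of any outcome sum to zero. The second claim follows from
\[
\omega(e_j;Z_k)\le\sum_{j'}\bigl[q_{j'}(e_j,Z_k)-q_{j'}(-e_{j'},Z_k)\bigr]=\mu_k,
\]
in which every summand is nonnegative. Finally, Lemma~\ref{lem:id}(a) gives
\[
s_k-2\mu_k=\sum_j\bigl[q_j(e_j,Z_k)+q_j(-e_j,Z_k)\bigr]=\sum_jA_j(e_j),
\]
because $B(Z_k)\in V$. This proves \eqref{eq:mu}. In particular, $\kappa\le(m-2)\min_k\mu_k$.

\paragraph{Reduction to finitely many directions.}
Choose one side $S_l$ of each of the $r=2^{m-1}-1$ nontrivial bipartitions of the alternatives, and let $v_l=\sum_{j\in S_l}e_j$. The other side gives $-v_l$. Every $x\in V$ satisfies $x=\int_\R\sum_{j:x_j>t}e_j\,dt$. Let $\tau_l$ be the expected length of the set of $t$ for which $\{j:x_j>t\}$ is $S_l$ or its complement. Then
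\begin{equation}\label{eq:level}
\E\,\omega(x;Z)\le\sum_l\tau_l\,\omega(v_l;Z),
\qquad
\sum_l\tau_l\,|v_l\cdot(e_j-e_{j'})|=\E|x_j-x_{j'}|\le\Delta.
\end{equation}
In particular, $\tau_l\le\Delta$. The set $\{\zeta\in V:|\zeta|_1\le2\}$ is the convex hull of the vectors $e_j-e_{j'}$, so
\begin{equation}\label{eq:segment}
\sum_l\tau_l\,|v_l\cdot\zeta|\le\frac\Delta2|\zeta|_1\qquad(\zeta\in V).
\end{equation}
Also $|v_l\cdot\zeta|\le|\zeta|_1/2$ on $V$, and hence $\omega(v_l;Z)\le s(Z)/2$.

\paragraph{Large electorates.}
Let $n\ge n_0(m)$ and $M=\lfloor n/(10r)\rfloor\ge n/(20r)$. Call $k$ \emph{central} if $|k-(n-1)/2|\le M$, and \emph{remote} otherwise. Let $\Phi$ be the sum of $\mu_k$ over remote $k$.

Fix a central $k$. For $2M<L\le3M$ and $1\le a\le r$, the index $k+aL$ is remote and at most $(n-1)/2+4rM\le n-1$. For fixed $a$, these $M$ indices are distinct. By \eqref{eq:mu}, $\kappa\le m\Phi/M$, and some $L$ satisfies
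\[
\sum_{a=1}^rs_{k+aL}\le\frac{rm\Phi}M.
\]
Apply Lemma~\ref{lem:split} to $Z=Z_k$ with this $L$. Using \eqref{eq:level}, \eqref{eq:segment}, and $|\zeta_\sigma|_1\le s(Z_\sigma)$, we obtain
\begin{align*}
\E\,\omega(x;Z_k)
&\le\sum_\sigma\sum_l\tau_l\bigl[\,|v_l\cdot\zeta_\sigma|+2\omega(v_l;Z_\sigma^{\{l\}})\bigr]\\
&\le\frac\Delta2\sum_\sigma s(Z_\sigma)+\Delta\sum_l\sum_\sigma s(Z_\sigma^{\{l\}})\\
&\le\frac\Delta2s_k+\Delta\bigl(r+\tfrac12\bigr)2^r\sum_{a=1}^rs_{k+aL}\\
&\le\Delta\mu_k+\Delta\Bigl[\tfrac12+\bigl(r+\tfrac12\bigr)r2^r\Bigr]\frac{m\Phi}M.
\end{align*}

For remote $k$, \eqref{eq:level} gives $\E\,\omega(x;Z_k)\le r\Delta m\mu_k/2$. Moreover $b_k\le1/(2M)$, since there are at least $2M$ central indices and each has larger probability. Summing over all $k$ yields
\[
\sum_kb_k\,\E\,\omega(x;Z_k)\le\Delta\Bigl[b^*(1-\Phi)+\frac{2mr^22^r}M\,\Phi\Bigr].
\]
The choice of $n_0(m)$ ensures that
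\[
\frac{2mr^22^r}M\le\frac{40mr^32^r}n\le\frac1{\sqrt{2n}}\le b^*.
\]
This proves \eqref{eq:goal}.

\paragraph{Three alternatives.}
If $m=3$, we may take $v_j=e_j$. Since $e_1+e_2+e_3=0$, the three widths $\omega(e_j;Z_k)$ satisfy the triangle inequalities. They can thus be written as $\sum_{j'\ne j}c_{jj'}$ with $c_{jj'}=c_{j'j}\ge0$. By \eqref{eq:level}, $\tau_j+\tau_{j'}\le\Delta$, and so $\E\,\omega(x;Z_k)\le\Delta s_k/2$. With $\mu=\min_k\mu_k$, \eqref{eq:mu} gives
\[
\sum_kb_k\frac{s_k}2\le\sum_kb_k\Bigl(\mu_k+\frac\mu2\Bigr)\le b^*(1-n\mu)+\frac32\mu\le b^*,
\]
because $nb^*\ge3/2$ for $n\ge3$. This completes the proof of Theorem~\ref{thm:alt}.

\subsection{Asymptotic optimality without symmetry}

Under \eqref{eq:zono}, $\sum_l|\xi_l|_1$ is at most the sum of the coordinate ranges of $K$, so $\Gamma^*$ is finite. The lower bound in Theorem~\ref{thm:general} follows from \eqref{eq:vote}. For $m$ alternatives, \eqref{eq:zono} says that $c_j-\sum_l\xi_{lj}^-\ge-1/m$ for every $j$. Such a $c\in V$ exists exactly when $\sum_l|\xi_l|_1\le2$. Homogeneity of $\Gamma$ then gives the stated formula for $\Gamma^*$.

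For the upper bound, let $q$ be regular and anonymous, fix a small $\eta>0$, and let $n$ be large. Constants in $O(\cdot)$ depend only on $K$ and $f$. Constants written $C$, and the rates in $o(\cdot)$, may also depend on $\eta$. None depends on $q$.

\paragraph{Reduction to widths.}
By Lemma~\ref{lem:id}(a), the vector
\[
q(x,Z)+q(-x,Z)-q(y,Z)-q(-y,Z)
\]
does not depend on $Z$. Its norm is at most $2s(Z)$, and Lemma~\ref{lem:budget} supplies a profile with $s(Z)\le C_K/n$. Hence, uniformly in $x$ and $Z$,
\begin{equation}\label{eq:even}
q(x,Z)=q(-y,Z)+\tfrac12D(y;Z)+\tfrac12D(x;Z)+O(1/n).
\end{equation}
Since $x$ has mean zero and is independent of $Z$,
\begin{equation}\label{eq:W}
W(q)=\frac n2\,\E\,\omega(x;Z)+O(1).
\end{equation}

Let $J=\lceil n^{2/3}\rceil$ and $h_K(v)=\max_{k\in K}v\cdot k$. Suppose $Z$ has at least $J$ reports of each of $y$ and $-y$. Apply Lemma~\ref{lem:budget} from $Z-J$ to $Z+J$ and substitute \eqref{eq:even}. For every unit vector $v$, this gives
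\begin{equation}\label{eq:fit}
v\cdot c(Z)+\frac12\sum_{|k|\le J}\omega(v;Z+k)\le h_K(v)+O(J/n),
\end{equation}
where $c(Z)=q(-y,Z-J)+\frac12\sum_{|k|\le J}D(y;Z+k)$.

The overlap condition lets us write $f=\rho f_0+(1-\rho)f_1$, where $f_0,f_1$ are densities, $f_0$ is symmetric, and $0<\rho\le\eta$. By \eqref{eq:flip}, the expectation in \eqref{eq:W} is unchanged if opponents drawn from $f_0$ instead report $y$ or $-y$ with equal probability. We give $Z$ this modified law from now on. The voter's own type $x$ still has density $f$.

\paragraph{Approximation by a zonotope.}
Choose $0<\delta\le\eta$ such that $\Pr(|\xi\cdot x|\le2\delta|x|)\le\eta$ for every unit vector $\xi$. Let $v_1,\dots,v_r$ be a $\delta$-net of the unit sphere, and define the cones
\[
\Lambda_\sigma=\{\xi\in V:\ y\cdot\xi\ge0,\ \sigma_lv_l\cdot\xi\ge0\text{ for all }l\}.
\]
Any two unit vectors $\xi,\xi'\in\Lambda_\sigma$ are within distance $2\delta$. Otherwise a net point near $(\xi-\xi')/|\xi-\xi'|$ would have inner products of strictly opposite signs with them. Choose a unit vector $\xi_\sigma$ in each nonzero cone.

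Call a profile \emph{rich} if it has at least $\rho n/4$ reports $-y$. For rich $Z$, let $L$ be uniform on $\{1,\dots,\lfloor\rho n/(4r)\rfloor\}$ and put
\[
\gamma_\sigma(Z)=\E_L\sum_T(-1)^{|T|}D(y;Z_\sigma^T).
\]
Lemma~\ref{lem:budget} gives $\E_L\,s(Z+aL)\le C/n$ for $1\le a\le r$. By Lemma~\ref{lem:split}(i) and (ii), therefore,
\[
|\gamma_\sigma-\E_L\zeta_\sigma|\le C/n,\qquad
\bigl|\sigma_lv_l\cdot\gamma_\sigma-\E_L\,\omega(v_l;Z_\sigma)\bigr|\le C/n.
\]
Widths are nonnegative and $y\cdot\zeta_\sigma=\omega(y;Z_\sigma)$. Thus $\gamma_\sigma$ violates each inequality defining $\Lambda_\sigma$ by at most $C/n$. The distance to a fixed polyhedral cone is at most a constant times the largest violation (Hoffman, 1952), so $\gamma_\sigma$ is within $C/n$ of its projection on $\Lambda_\sigma$.

Let $a_\sigma(Z)$ be the length of this projection. Zero cones have $a_\sigma=0$ and are omitted from now on. Lemma~\ref{lem:split}(i) gives
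\begin{equation}\label{eq:menu}
\Bigl|\omega(v;Z)-\sum_\sigma a_\sigma(Z)\,|v\cdot\xi_\sigma|\Bigr|
\le O(\eta)\sum_\sigma a_\sigma(Z)+\frac Cn
\end{equation}
for $v=v_1,\dots,v_r$. The two functions being compared are seminorms, and the maximum of a seminorm on the sphere is at most $(1-\delta)^{-1}$ times its maximum on the net. Hence \eqref{eq:menu} holds for all unit vectors $v$, with larger constants.

\paragraph{The probability of being pivotal.}
Let $\mathcal G$ be the event that each of $y$ and $-y$ occurs at least $\rho n/3$ times in $Z$. Its complement has exponentially small probability. On $\mathcal G$, every $Z+k$ with $|k|\le J$ is rich. Put $p_\sigma=p(\xi_\sigma)$ and
\[
\ell_\sigma=\E\Bigl[\one_{\mathcal G}\sum_{|k|\le J}a_\sigma(Z+k)\Bigr].
\]
We claim that
\begin{equation}\label{eq:pivot}
\E[\one_{\mathcal G}\,a_\sigma(Z)]\le\frac{(1+O(\eta))\,\ell_\sigma+o(1)}{\sqrt{2\pi n\,p_\sigma(1-p_\sigma)}}.
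\end{equation}

Fix $\sigma$. Say that a report $z$ \emph{supports} if $z=y$ or $\xi_\sigma\cdot z>2\delta|z|$, that it \emph{opposes} if $-z$ supports, and that it is \emph{undecided} otherwise. A supporting report has nonnegative inner product with all of $\Lambda_\sigma$. By Farkas' lemma, it is a nonnegative combination of $y$ and the vectors $\sigma_lv_l$. Lemma~\ref{lem:split}(iii) then shows that $a_\sigma$ is unchanged, at a rich profile, when supporting reports are replaced by $y$ and opposing reports by $-y$. These replacements preserve richness.

Condition on the identities and reports of the undecided voters, and let $n'$ be the number of remaining opponents. The number $N$ of supporters is $\mathrm{Bin}(n',p')$, where $p'=p_\sigma+O(\eta)$. Let $\varphi(t)$ be the value of $a_\sigma$ at the profile consisting of the undecided reports, $t$ copies of $y$, and $n'-t$ copies of $-y$. Set $\varphi(t)=0$ if this profile does not exist or is not rich. Then $0\le\varphi\le C$, and on $\mathcal G$,
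\[
a_\sigma(Z+k)=\varphi(N+k)\qquad(|k|\le J).
\]

Let $I$ be the set of integers within $J/2$ of $n'p'$. By Hoeffding's inequality, the events $\mathcal G$, $N\in I$, and $n'\ge(1-2\eta)n$ all hold except with probability at most $C\exp(-n^{1/3}/C)$. When they hold, $I\subset[N-J,N+J]$. Hence $\E\sum_{t\in I}\varphi(t)\le\ell_\sigma+o(1)$. When $n'\ge(1-2\eta)n$, Stirling's formula bounds the conditional probability of each value of $N$ by
\[
\frac{1+O(\eta)}{\sqrt{2\pi n\,p_\sigma(1-p_\sigma)}}.
\]
Multiplying by $\varphi(t)$, summing over $t\in I$, and taking expectations proves \eqref{eq:pivot}.

\paragraph{Completion of the bound.}
Multiply \eqref{eq:fit} by $\one_{\mathcal G}$, take expectations, and use \eqref{eq:menu} and $h_K\ge0$. For some $\bar c\in V$ and every unit vector $v$,
\[
v\cdot\bar c+\frac12\sum_\sigma\ell_\sigma|v\cdot\xi_\sigma|
\le h_K(v)+O(\eta)\sum_\sigma\ell_\sigma+o(1).
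\]
Summing over an orthonormal basis and its negatives shows that $\sum_\sigma\ell_\sigma=O(1)$ for small $\eta$. The left side is the support function of the zonotope with center $\bar c$ and generators $\ell_\sigma\xi_\sigma$. Since $0$ is interior to $K$, this zonotope lies in $(1+O(\eta)+o(1))K$. Consequently,
\[
\sum_\sigma\ell_\sigma\Gamma(\xi_\sigma)\le\Gamma^*+O(\eta)+o(1).
\]
Finally, $\E|x\cdot\xi_\sigma|=2\,\E(x\cdot\xi_\sigma)^+$. Equations \eqref{eq:W}, \eqref{eq:menu} and \eqref{eq:pivot} give
\[
W(q)\le n\sum_\sigma\E[\one_{\mathcal G}\,a_\sigma(Z)]\bigl(\E(x\cdot\xi_\sigma)^++O(\eta)\bigr)+C
\le\bigl(\Gamma^*+O(\eta)+o(1)\bigr)\sqrt n.
\]
Letting $n\to\infty$ and then $\eta\to0$ proves Theorem~\ref{thm:general}.

\section{Concluding remarks}\label{sec:remarks}

Under symmetric priors, ordinary majority votes are optimal for binary issues in every electorate, and for several alternatives in large electorates. Theorem~\ref{thm:general} shows that symmetry cannot be dropped from either statement.

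For the first, take two binary issues with values $(u+z,u-z)$, where $z$ is uniform on $[-2,2]$. Let $u\ge-1$ be independent of $z$, with mean zero, $\E|u|\ge1$, and a density that is positive near zero. As $\Pr(u>0)\to0$, the value $\Gamma((1,1))$ diverges while $\Gamma(e_1)$ and $\Gamma(e_2)$ stay bounded. For such priors and large $n$, a vote on the package beats every separate treatment of the issues.

For the second, let the utilities $u_1,\dots,u_m$ be i.i.d.\ with a density and a finite mean, and put $\theta=\Pr(u_1>\E u_1)$. A vote between two alternatives has $\sqrt{2\pi}\,\Gamma=\E|u_1-u_2|\le2\,\E|u_1-\E u_1|$. For a vote between one alternative and the uniform lottery over the others,
\[
\sqrt{2\pi}\,\Gamma\longrightarrow\frac{\E|u_1-\E u_1|}{2\sqrt{\theta(1-\theta)}}\qquad(m\to\infty).
\]
The latter is better for large $m$ if $\theta(1-\theta)<1/16$. In large electorates it then beats every ordinal strategy-proof rule. Indeed, such a rule is a mixture of strategy-proof one-voter and two-alternative rules (Gibbard, 1977). The former have bounded welfare, and the latter do no better than majority because $u_1-u_2$ is symmetric.

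The exact optimum for small electorates and $m\ge4$ remains open. If the prior is spread evenly over small neighborhoods of the $2m$ types $\pm e_j$, dictatorship has welfare close to $1/2$, while a majority vote has welfare at most about $\sqrt n/m$. The best threshold in Theorem~\ref{thm:alt} is thus at least of order $m^2$, whereas ours is doubly exponential. We do not know whether a polynomial threshold suffices.

\appendix

\section{Proof of the incentive identities}\label{app:id}

We use orthonormal coordinates on $V$. All derivatives are distributional.

\subsection{Envelope conditions}

Let $q$ be any strategy-proof rule. The function $u_i=x_i\cdot q$ is convex in $x_i$ and has subgradient $q$, so $\nabla_{x_i}u_i=q$ (compare Rochet, 1987). Symmetry of the Hessian and the product rule give
\[
\partial_{x_{ia}}q_c=\partial_{x_{ic}}q_a,\qquad
\sum_cx_{ic}\,\partial_{x_{ia}}q_c=0.
\]
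For distinct voters, say $1,\dots,r$, consider the tensor
\[
\Theta_{a_1\dots a_rc}=\partial_{x_{1a_1}}\cdots\partial_{x_{ra_r}}q_c.
\]
By the first identity, $c$ can be exchanged with any $a_i$, so $\Theta$ is symmetric in all its indices. Differentiating the second identity in the other voters' reports shows that
\begin{equation}\label{eq:tensor}
\text{the contraction of any index of $\Theta$ with any of $x_1,\dots,x_r$ is zero.}
\end{equation}

\subsection{Reflection of a report}

We show that every strategy-proof rule, regular or not, satisfies
\begin{equation}\label{eq:reflect}
q(x_i,x_{-i})+q(-x_i,x_{-i})=A(x_i)+B(x_{-i})\quad\text{almost everywhere.}
\end{equation}
Let $x$ be voter $i$'s report and $z$ another voter's, and fix the rest. Put $G=\partial_{x_a}q_c$. The symmetry of $\Theta$ and \eqref{eq:tensor} give
\[
(\partial_{x_b}\partial_{z_{b'}}-\partial_{x_{b'}}\partial_{z_b})G=0,\qquad
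(x\cdot\nabla_z)G=0.
\]
Since $q$ is bounded, $G$ is tempered. With $(\alpha,\beta)$ dual to $(x,z)$, its Fourier transform satisfies
\[
(\alpha_b\beta_{b'}-\alpha_{b'}\beta_b)\widehat G=0,\qquad
(\beta\cdot\nabla_\alpha)\widehat G=0.
\]
On $\{\beta_b\ne0\}$, introduce coordinates by $\alpha=\lambda\beta+\alpha'$ with $\alpha'_b=0$. The first equation says that every coordinate of $\alpha'$ annihilates $\widehat G$. Thus $\widehat G$ is the tensor product of a distribution in $(\lambda,\beta)$ and the point mass at $\alpha'=0$. The second equation says that it does not depend on $\lambda$. Hence $\widehat G$ is even in $\alpha$ on $\{\beta\ne0\}$.

The part of $G$ that is odd in $x$ is $\frac12\partial_{x_a}[q_c(x,z)+q_c(-x,z)]$. Its Fourier transform is therefore supported on $\{\beta=0\}$. Testing this odd part against a test function of $x$ gives a bounded function of $z$ whose Fourier transform is supported at the origin. Such a function is a bounded polynomial, hence a constant. So $\nabla_x[q(x,z)+q(-x,z)]$ does not depend on $z$. This holds for each other voter, and \eqref{eq:reflect} follows by Fubini's theorem.

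For a regular rule, the mixed differences of the left side of \eqref{eq:reflect} in $x_i$ and $x_{-i}$ are continuous, so they vanish at all nonzero reports. Treating a group as one voter proves Lemma~\ref{lem:id}(a).

\subsection{Mixed differences}

Let $q$ be regular. For $t>0$, the types $x_i$ and $tx_i$ have the same favorite points in a menu, and the favorite is unique for almost every $x_i$. Continuity gives invariance under positive scaling.

To prove Lemma~\ref{lem:id}(b), treat each group as one voter. Groups with $c_l=0$ can be held fixed and summed over afterwards. If $c_0=0$, replace each $a_l$ by $a_l+ty$ and let $t\downarrow0$. After rescaling, we may thus assume that $y=a_1+\dots+a_r$.

For $t\in(0,1)^r$ and $z\in V^r$, put
\[
x_l(t,z)=t_lz_l+(1-t_l)\sum_kz_k.
\]
The coefficient matrix has determinant $\prod_lt_l\cdot\bigl(1+\sum_l(1-t_l)/t_l\bigr)>0$, so $(t,z)\mapsto(t,x)$ is a diffeomorphism. The report $x_l$ depends on $t$ only through $t_l$. By the chain rule, $\partial_{t_1}\cdots\partial_{t_r}\,q(x(t,z))$ is the contraction of $\Theta$ with the vectors $\partial_{t_l}x_l=z_l-\sum_kz_k$. Each of these is a linear combination of $x_1,\dots,x_r$ with coefficients smooth in $t$. The derivative therefore vanishes by \eqref{eq:tensor}.

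It follows that the alternating sum of $q(x(t,z))$ over the corners of a box in $t$ is zero for almost every box and almost every $z$. Let the box tend to $[0,1]^r$ and let $z\to(a_1,\dots,a_r)$. The limiting reports $y$ and $a_l$ are nonzero, so continuity gives the claim.

\section{Approximation by regular rules}\label{app:approx}

This appendix proves Lemma~\ref{lem:approx}. From Appendix~\ref{app:id} it uses only \eqref{eq:reflect}, which does not require regularity.

\subsection{Averaging over linear maps}

Let $\psi$ be a smooth probability density on $GL(V)$, relative to right Haar measure, with compact support near the identity $\mathrm{Id}$. For a bounded Borel $V$-valued function $P$ of any number of reports, define
\[
\bar P(x)=\int g^{\top}P(gx)\,\psi(g)\,dg,
\]
where $g$ acts on every report. Since $x_i\cdot g^\top P(gx)=(gx_i)\cdot P(gx)$, this operation preserves strategy-proofness. A change of variables and the smoothness of $\psi$ give
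\begin{equation}\label{eq:lip}
|\bar P(gx)-\bar P(x)|\le C\|g-\mathrm{Id}\|
\end{equation}
for all $x$ and all $g$ near the identity.

Suppose $P$ is strategy-proof. We claim that $\bar P$ is continuous at every profile whose reports lie in a common open half-space $\{z:a\cdot z>0\}$. Fix a voter $i$ and a unit vector $v$. Adding two incentive constraints shows that $v\cdot\bar P$ does not decrease when any report moves in direction $v$. The map $g=\mathrm{Id}+t\,va^\top/(a\cdot x_i)$ moves $x_i$ by $tv$ and every other report by a positive multiple of $tv$. For small $t>0$, \eqref{eq:lip} therefore gives
\[
0\le v\cdot[\bar P(x_i+tv,x_{-i})-\bar P(x)]\le v\cdot[\bar P(gx)-\bar P(x)]\le C't,
\]
with $C'$ locally uniform in $x$.

Suppress $x_{-i}$ and write $u(z)=z\cdot\bar P(z)$. Convexity and the last bound give $u(z+w)\le u(z)+w\cdot\bar P(z)+C'|w|^2$ for small $w$. If $|z'-z|=t$, then
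\[
u(z)+(z'-z)\cdot\bar P(z)+tv\cdot\bar P(z')
\le u(z'+tv)
\le u(z)+(z'-z+tv)\cdot\bar P(z)+4C't^2.
\]
As $v$ is arbitrary, $|\bar P(z')-\bar P(z)|\le4C't$. This locally uniform Lipschitz bound in each report proves the claim.

\subsection{Extension to all nonzero reports}

Let $q$ be strategy-proof, and let $\E_i$ average voter $i$'s report against the standard normal law on $V$. We use the Hoeffding (1948) decomposition
\[
q=\sum_{T\subset\{1,\dots,n\}}H_T,\qquad
H_T=\prod_{i\in T}(1-\E_i)\prod_{i\notin T}\E_i\;q.
\]
Averaging out voters preserves strategy-proofness. Each $H_T$ is thus a signed sum of strategy-proof rules that depend only on the reports in $T$. Hence $\bar H_T$ is continuous wherever those reports lie in a common open half-space. For $|T|\le1$, this covers all nonzero reports.

If $|T|\ge2$, then $H_T$ is odd in each report $x_i$, $i\in T$, almost everywhere. Indeed, in \eqref{eq:reflect} the factor $1-\E_i$ annihilates $B$, and any other factor $1-\E_k$ annihilates $A$. The function $\bar H_T$ inherits this oddness. Every profile of nonzero reports has a neighborhood that a fixed choice of signs moves into a common open half-space. So $\bar H_T$ agrees almost everywhere with a continuous function on that neighborhood, and these local versions agree on overlaps.

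Consequently $\bar q$ has a continuous version on $(V\setminus\{0\})^n$. This version satisfies the incentive constraints almost everywhere, and hence at all nonzero reports. Reading a zero report as a fixed nonzero report extends it to a strategy-proof map on $V^n$.

Now shrink the support of $\psi$ to the identity. Then $\bar q\to q$ in $L^1_{\rm loc}$. Since $0$ is interior to $K$, the values of $\bar q$ lie in $\lambda K$ for numbers $\lambda\to1$. Dividing by $\lambda$ gives the required regular rules.

\section*{References}
\begingroup
\small
\setlength{\parindent}{0pt}
\setlength{\parskip}{4pt}

Armstrong, B., and Mattei, N. (2026). Optimal voting: Beyond a utilitarian view. arXiv:2610.33293.

Azrieli, Y., and Kim, S. (2014). Pareto efficiency and weighted majority rules. \emph{International Economic Review}, 55, 1067--1088.

Barber\`a, S., Bogomolnaia, A., and van der Stel, H. (1998). Strategy-proof probabilistic rules for expected utility maximizers. \emph{Mathematical Social Sciences}, 35, 89--103.

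Casella, A. (2005). Storable votes. \emph{Games and Economic Behavior}, 51, 391--419.

Dutta, B., Peters, H., and Sen, A. (2007). Strategy-proof cardinal decision schemes. \emph{Social Choice and Welfare}, 28, 163--179.

Filos-Ratsikas, A., and Miltersen, P. B. (2014). Truthful approximations to range voting. \emph{Web and Internet Economics (WINE)}. arXiv:1307.1766.

Gershkov, A., Moldovanu, B., and Shi, X. (2017). Optimal voting rules. \emph{Review of Economic Studies}, 84, 688--717.

Gershkov, A., Moldovanu, B., and Shi, X. (2019). Voting on multiple issues: What to put on the ballot? \emph{Theoretical Economics}, 14, 555--596.

Gibbard, A. (1977). Manipulation of schemes that mix voting with chance. \emph{Econometrica}, 45, 665--681.

Hoeffding, W. (1948). A class of statistics with asymptotically normal distribution. \emph{Annals of Mathematical Statistics}, 19, 293--325.

Hoffman, A. J. (1952). On approximate solutions of systems of linear inequalities. \emph{Journal of Research of the National Bureau of Standards}, 49, 263--265.

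Hortala-Vallve, R. (2010). Inefficiencies on linking decisions. \emph{Social Choice and Welfare}, 34, 471--486.

Hylland, A. (1980). Strategy proofness of voting procedures with lotteries as outcomes and infinite sets of strategies. Mimeo, University of Oslo.

Jackson, M. O., and Sonnenschein, H. F. (2007). Overcoming incentive constraints by linking decisions. \emph{Econometrica}, 75, 241--257.

Kim, S. (2017). Ordinal versus cardinal voting rules: A mechanism design approach. \emph{Games and Economic Behavior}, 104, 350--371.

Rae, D. W. (1969). Decision-rules and individual values in constitutional choice. \emph{American Political Science Review}, 63, 40--56.

Rochet, J.-C. (1987). A necessary and sufficient condition for rationalizability in a quasi-linear context. \emph{Journal of Mathematical Economics}, 16, 191--200.

Schmitz, P. W., and Tr\"oger, T. (2012). The (sub-)optimality of the majority rule. \emph{Games and Economic Behavior}, 74, 651--665.

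\endgroup
\end{document}
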